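\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{Conj}{Conjecture}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Equiangular lines via Galois conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_\alpha(d)$ be the maximum number of equiangular lines in $\R^d$ with angle $\arccos\alpha$, and let $\lambda=\frac{1-\alpha}{2\alpha}$. We study the problem of determining the angles for which $N_\alpha(d)=d+O_\alpha(1)$. The only nontrivial case is that $\lambda$ is a totally real algebraic integer and the largest of its conjugates. Let $\mu$ be the largest absolute value of a conjugate. We show that $N_\alpha(d)-d$ is bounded if $\mu^2>\frac{4}{27}(\lambda+1)^3$, and that it tends to infinity if $\lambda\geq5$ and $\mu^2\leq\frac{4}{27}(\lambda+1)^3-\frac{35}{\lambda}$. For each $\lambda\geq 5$, this decides a conjecture of Jiang and Polyanskii and of Jiang, Tidor, Yao, Zhang and Zhao, unless $\mu$ lies in an interval of length $O(\lambda^{-5/2})$. We also determine exactly which numbers above the Ramanujan bound have unbounded multiplicity as the second largest eigenvalue of connected regular graphs of a given degree. The upper bounds come from an inequality for Green functions of trees. The constructions come from Gaussian waves with values in $\Z[\lambda]$ and from interlacing families.
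\end{abstract}

\section{Introduction}

Lines through the origin of $\R^d$ are equiangular if all pairs of them meet at the same angle. By Gerzon's bound (see \cite{LS}) and a construction of de Caen \cite{deCaen}, the largest such family has size of order $d^2$. The picture changes when the angle is prescribed. For $\alpha\in(0,1)$, write $N_\alpha(d)$ for the largest size of a family with angle $\arccos\alpha$. Lemmens and Seidel \cite{LS} began the study of this function in 1973. Bukh \cite{Bukh} showed that it grows linearly in $d$, and Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} bounded the rate of growth independently of $\alpha$. For exact values at particular angles and dimensions, see \cite{CKLY,DLY,GJTW}.

Jiang and Polyanskii \cite{JP} predicted that the rate of growth is governed by the following parameter.

\begin{defn}[Spectral radius order]
For $\lambda>0$, let $\kappa(\lambda)$ be the least order of a graph with largest adjacency eigenvalue $\lambda$, and let $\kappa(\lambda)=\infty$ if there is no such graph.
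\end{defn}

Their prediction was proved by Jiang, Tidor, Yao, Zhang and Zhao.

\begin{theorem}[{\cite[Theorem 1.2]{JTYZZ}}]\label{thm:JTYZZ}
Let $\alpha\in(0,1)$, $\lambda=\frac{1-\alpha}{2\alpha}$ and $\kappa=\kappa(\lambda)$.
\begin{itemize}
\item[(a)] If $\kappa<\infty$, then $N_\alpha(d)=\left\lfloor\frac{\kappa(d-1)}{\kappa-1}\right\rfloor$ for all large $d$.
\item[(b)] If $\kappa=\infty$, then $N_\alpha(d)=d+o(d)$.
\end{itemize}
\end{theorem}

What remains for large $d$ is the error term in (b). Both papers proposed the same answer, see \cite[Conjecture B]{JP} and \cite[Conjecture 6.1]{JTYZZ}.

\begin{Conj}\label{conj}
If $\kappa(\lambda)=\infty$, then $N_\alpha(d)=d+O_\alpha(1)$.
\end{Conj}

\begin{defn}
A number $\lambda>0$ is admissible if it is a totally real algebraic integer and the largest of its Galois conjugates. In this case, $\mu(\lambda)$ denotes the largest absolute value of a conjugate of $\lambda$.
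\end{defn}

If $\mu(\lambda)>\lambda$, then $-\mu(\lambda)$ is a conjugate of $\lambda$, and $\kappa(\lambda)=\infty$ by the Perron--Frobenius theorem. If $\lambda$ is not admissible, then $N_\alpha(d)\leq d+2$ by \cite[Proposition 23]{JP}. So Conjecture \ref{conj} is a question about admissible numbers.

Schildkraut \cite{Sch} disproved the conjecture for infinitely many angles, for instance for $\lambda=2\sqrt{u^2+1}-1$ with $u$ a large integer, by constructing $d+\Omega(\log\log d)$ lines. In the other direction, Ge and Liu \cite{GL} proved it for all $\lambda<3/\sqrt2$, extending the range covered in \cite{JP}. They left open the problem of determining the set of all $\lambda$ for which it holds.

Our main result solves this problem for $\lambda\geq5$, up to a very thin region. The answer is governed by the position of the point $(\lambda,\mu(\lambda))$ relative to a cubic curve.

\begin{theorem}\label{thm:main}
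Let $\alpha\in(0,1)$. Suppose that $\lambda=\frac{1-\alpha}{2\alpha}$ is admissible, and let $\mu=\mu(\lambda)$.
\begin{itemize}
\item[(a)] If $\mu^2>\frac{4}{27}(\lambda+1)^3$, then $N_\alpha(d)=d+O_\alpha(1)$.
\item[(b)] If $\lambda\geq5$ and $\mu^2\leq\frac{4}{27}(\lambda+1)^3-\frac{35}{\lambda}$, then $N_\alpha(d)-d\to\infty$ as $d\to\infty$.
\end{itemize}
\end{theorem}

The values of $\mu$ covered by neither part form an interval of length $O(\lambda^{-5/2})$, around a threshold of order $\lambda^{3/2}$. No assumption is made on the degree of $\lambda$. For angles with $\alpha^{-2}$ an integer, our methods give a complete answer. Perfect squares are covered by the results quoted above, and for the other integers we have the following.

\begin{cor}\label{cor:sqrt}
Let $k\geq2$ be an integer that is not a square. Then Conjecture \ref{conj} fails for $\alpha=1/\sqrt k$ if and only if $k\equiv1\pmod4$ and $k\geq157$.
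\end{cor}

Theorem \ref{thm:main} is deduced from two results on eigenvalue multiplicity. They concern \cite[Question 6.4]{JTYZZ}, which asks how often a fixed number can occur as the second largest eigenvalue of a connected graph of bounded degree.

\begin{theorem}\label{thm:multi}
Let $\lambda$ be admissible with $\mu(\lambda)^2>\frac{4}{27}(\lambda+1)^3$. If $G$ is a connected graph with maximum degree at most $\Delta$ and second largest eigenvalue $\lambda$, then the multiplicity of $\lambda$ is $O_{\Delta,\lambda}(1)$.
\end{theorem}

For regular graphs we find the exact threshold. For an integer $q\geq2$ and $\lambda>2\sqrt q$, define
\[
\nu_q(\lambda)=\frac{\lambda+\sqrt{\lambda^2-4q}}{2},\qquad
\Phi_q(\lambda)=\sqrt{q\,\nu_q(\lambda)}+\sqrt{q/\nu_q(\lambda)}.
\]

\begin{theorem}\label{thm:regular}
Let $q\geq2$ be an integer and let $\lambda>2\sqrt q$.
\begin{itemize}
\item[(a)] Suppose that $\lambda$ is admissible, $\lambda<q+1$ and $\mu(\lambda)<\Phi_q(\lambda)$. Then for every $m\geq1$ there is an integer $n_0$ with the following property. For every large multiple $n$ of $n_0$, there is a connected $(q+1)$-regular graph of order $n$ whose second largest eigenvalue is $\lambda$, with multiplicity exactly $m$.
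\item[(b)] In all other cases, the multiplicity of $\lambda$ as the second largest eigenvalue of a connected $(q+1)$-regular graph is $O_{q,\lambda}(1)$.
\end{itemize}
\end{theorem}

By the Alon--Boppana bound \cite{Nilli}, a number below $2\sqrt q$ is the second largest eigenvalue of only finitely many such graphs. Hence Theorem \ref{thm:regular} decides boundedness for every number except $2\sqrt q$.

The conclusion of Theorem \ref{thm:main} (b) holds whenever the hypothesis of Theorem \ref{thm:regular} (a) is met for some $q$, see Lemma \ref{lemma:lower}. We do not treat the remaining admissible $\lambda\geq3/\sqrt2$ with $\mu^2\leq\frac4{27}(\lambda+1)^3$, and we obtain no rate of growth in Theorem \ref{thm:main} (b).

Here is the origin of the threshold. If $\lambda$ has large multiplicity, then so does its conjugate $-\mu$. Along non-backtracking walks in a $(q+1)$-regular graph, eigenfunctions for $-\mu$ grow at rate $\nu_q(\mu)$, and products of two of them grow at rate at least $\nu_q(\mu)^2/q$. This rate cannot exceed $\nu_q(\lambda)$, which means $\mu\leq\Phi_q(\lambda)$. The maximum of $\Phi_q(\lambda)^2$ over real $q$ is $\frac4{27}(\lambda+1)^3$. Proposition \ref{pro:tree} shows that irregular graphs obey this bound as well. Squaring a spectral embedding to turn negative eigenvalues into positive ones is an idea of Buhai, Hua, Steurer and V\'ari-Kakas \cite[Theorem 4.1]{BHSV}. We combine it with the Green function of the universal cover and with the ball removal argument of \cite{JTYZZ,BB,GL}.

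For the constructions, we must obtain the eigenvalue $\lambda$ exactly while keeping all other nontrivial eigenvalues below it. Estes \cite{Estes} and Salez \cite{Salez} realized every totally real algebraic integer as a graph eigenvalue, without such control. Alon and Wei \cite{AW} prescribed the second eigenvalue of a regular graph approximately. We start from the Gaussian wave on the regular tree \cite{Elon,CGHV}, discretize it over $\Z[\lambda]$, and glue its local patterns into a finite graph. The large eigenvalues of this graph are predicted by a mean non-backtracking matrix, as for the block models in \cite{BLM}. To confirm the prediction, we use the interlacing families of Marcus, Spielman and Srivastava \cite{MSS}, an averaging argument with exterior powers from Hall, Puder and Sawin \cite{HPS}, and a normal family argument in the spirit of \cite{BCG,Coste}.

Section \ref{sec:pre} fixes notation and states the results that we quote. Section \ref{sec:tree} contains the estimate for trees, and Section \ref{sec:multi} uses it to prove Theorem \ref{thm:multi}. In Section \ref{sec:stars} we construct regular graphs with prescribed local patterns. Theorems \ref{thm:regular} and \ref{thm:main} are proved in Sections \ref{sec:regular} and \ref{sec:equi}.

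\section{Notation and preliminaries}\label{sec:pre}

All graphs are simple, and they are finite except for the trees in Sections \ref{sec:tree} and \ref{sec:multi}. We write $A_G$ for the adjacency matrix of $G$, $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$ for its eigenvalues, and $m_\lambda(G)$ for the multiplicity of $\lambda$. The set of vertices at distance at most $R$ from $v$ is $B_R(v)$. The characteristic polynomial of $A_G$ has integer coefficients, so
\begin{equation}\label{eq:galois}
m_{\lambda}(G)=m_{\lambda'}(G)\quad\text{whenever $\lambda$ and $\lambda'$ are conjugate.}
\end{equation}

The function $\nu_q$ is the inverse of the increasing function $s\mapsto s+q/s$ on $(\sqrt q,\infty)$. Let $2\sqrt q<\lambda<q+1$ and $\nu=\nu_q(\lambda)$. Then $\sqrt q<\nu<\sqrt{q\nu}<q$, and therefore
\begin{equation}\label{eq:Phi1}
\lambda<\Phi_q(\lambda)<q+1,\qquad \nu_q(\Phi_q(\lambda))=\sqrt{q\nu}.
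\end{equation}
Using $\lambda=\nu+q/\nu$, we also have
\begin{equation}\label{eq:Phi2}
\Phi_q(\lambda)^2=\frac{q(\nu+1)^2}{\nu}=(\nu+1)^2(\lambda-\nu)=2q+\lambda+(q-1)\nu.
\end{equation}
Finally, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
27x^2\leq4(x+1)^3\qquad(x>0).
\end{equation}

We quote three results.

\begin{lemma}[{\cite[Lemma 2.2]{BB}}]\label{lemma:disjoint}
Let $G$ be connected, and let $V_1,V_2$ be disjoint vertex sets with no edge between them. If $\lambda_1(G[V_1])>\lambda_2(G)$, then $\lambda_1(G[V_2])<\lambda_2(G)$.
\end{lemma}

\begin{lemma}[\cite{GG,HL}]\label{lemma:matching}
Let $G$ have maximum degree at most $q+1$, where $q\geq2$. Give its edges independent uniform signs. The expected characteristic polynomial of the signed adjacency matrix is the matching polynomial of $G$, and all its roots lie in $[-2\sqrt q,2\sqrt q]$.
\end{lemma}

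\begin{theorem}[{\cite[Section 3]{MSS}}]\label{thm:MSS}
Let $M$ and $P_0$ be real symmetric matrices of the same size. Let $\Pi$ be a direct sum of independent uniformly random permutation matrices, and put $P=\Pi P_0\Pi^T$. Then
\[
\psi_M(z)=\E\det(zI-M-P)
\]
has only real roots. For each $k$, with positive probability the $k$-th largest eigenvalue of $M+P$ is at most the $k$-th largest root of $\psi_M$.
\end{theorem}

For a vector $v$, the polynomial $\psi_{M+tvv^T}$ is affine in $t$ and real-rooted for all real $t$. Hence its roots interlace those of $\psi_M$ (see \cite[Section 3]{MSS}). Consequently, \emph{a perturbation of $M$ of rank $j$ changes the number of roots of $\psi_M$ above any given point by at most $j$.}

\section{Green functions of trees}\label{sec:tree}

Let $\T$ be a finite or infinite tree whose adjacency operator satisfies $\|A_\T\|\leq r$. For $x>r$, its Green function is
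\[
g_x(u,w)=(xI-A_\T)^{-1}(u,w)=\sum_{t\geq0}x^{-t-1}A_\T^t(u,w).
\]
It is positive and symmetric. We are interested in the estimate
\begin{equation}\label{eq:decay}
\sum_{w:\,\dist(o,w)=s}\frac{g_\mu(o,w)^2}{g_x(o,w)}\leq C\theta^s\qquad\text{for all vertices $o$ and all $s\geq0$.}
\end{equation}

\begin{pro}\label{pro:tree}
Let $0<r<x$ and $\mu>0$ satisfy $27\mu^2>4(x+1)^3$. There are constants $C$ and $\theta<1$, depending only on $r,x,\mu$, such that \eqref{eq:decay} holds for every tree with $\|A_\T\|\leq r$.
\end{pro}

\begin{proof}
By \eqref{eq:amgm} we have $\mu>x$. Choose $\theta\in(0,1)$ with $4(x+\theta)^3\leq27\theta\mu^2$. The maximum of $\beta^2(x+\theta-\mu\beta)$ over $\beta\geq0$ is $4(x+\theta)^3/(27\mu^2)$. Hence
\begin{equation}\label{eq:beta}
\beta^2(x-\mu\beta)\leq\theta(1-\beta^2)\qquad(\beta\geq0).
\end{equation}

Root $\T$ at $o$. For a vertex $w$, consider the subtree formed by $w$ and its descendants. Let $a_w$ and $b_w$ be the values at $(w,w)$ of its Green functions with parameters $x$ and $\mu$. Comparing the two series term by term, we get $0<b_w\leq(x/\mu)a_w$. The standard recursions for trees read
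\[
\frac1{a_w}=x-\sum_{w'}a_{w'},\quad \frac1{b_w}=\mu-\sum_{w'}b_{w'},\quad
g_x(o,w)=\prod_{u\leq w}a_u,\quad g_\mu(o,w)=\prod_{u\leq w}b_u.
\]
Here $w'$ runs over the children of $w$, and $u\leq w$ means that $u$ lies on the path from $o$ to $w$.

Put $\phi_w=\sqrt{a_w^2-b_w^2}$. The reverse Cauchy--Schwarz inequality gives $\phi_w\phi_{w'}\leq a_wa_{w'}-b_wb_{w'}$. Summing over the children, we obtain
\[
\phi_w\sum_{w'}\phi_{w'}\leq(xa_w-1)-(\mu b_w-1)=xa_w-\mu b_w.
\]
By \eqref{eq:beta} with $\beta=b_w/a_w$, the product of the right side with $b_w^2/a_w$ is at most $\theta\phi_w^2$. Thus
\[
\frac{b_w^2}{a_w}\sum_{w'}\phi_{w'}\leq\theta\phi_w.
\]
It follows that the numbers
\[
Z_s=\sum_{\dist(o,w)=s}\phi_w\prod_{u<w}\frac{b_u^2}{a_u}
\]
satisfy $Z_{s+1}\leq\theta Z_s$, while $Z_0\leq a_o\leq1/(x-r)$. Since
\[
b_w^2/a_w\leq a_w\leq(1-x^2/\mu^2)^{-1/2}\phi_w,
\]
the left side of \eqref{eq:decay} is at most $(1-x^2/\mu^2)^{-1/2}Z_s$.
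\end{proof}

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

We first show that \eqref{eq:decay} limits the multiplicity of $-\mu$.

\begin{lemma}\label{lemma:square}
Let $0<\lambda<x<\mu$ and $0<r<x$. Let $G$ be a connected graph with maximum degree at most $\Delta$ and $\lambda_2(G)\leq\lambda$. Suppose that its universal cover $\T$ satisfies $\|A_\T\|\leq r$, and that \eqref{eq:decay} holds with some $\theta<1$. Then $m_{-\mu}(G)$ is bounded in terms of $\Delta,\lambda,r,x,\mu,C,\theta$.
\end{lemma}

\begin{proof}
Put $m=m_{-\mu}(G)$ and assume $m>0$. Let $K$ be the orthogonal projection onto the eigenspace of $-\mu$. Define
\[
\ell_v=\sqrt{K_{vv}},\qquad \Gamma_{vw}=\frac{K_{vw}^2}{\ell_v\ell_w},
\]
with $\Gamma_{vw}=0$ when $\ell_v\ell_w=0$. The matrix $\Gamma$ has nonnegative entries and trace $\sum_v\ell_v^2=m$, and it is positive semidefinite by the Schur product theorem. Since $K^2=K$, we have $\Gamma\ell=\ell$. As $\ell$ is positive on all nonzero rows of $\Gamma$, this gives $\|\Gamma\|\leq1$.

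Fix an integer $s$ with $8\mu^2C\theta^s\leq x-\lambda$. Take a vertex $v$ of $G$ and root $\T$ at a vertex $o$ above $v$. Write $\bar u$ for the image in $G$ of a vertex $u$ of $\T$, and $|u|$ for its distance from $o$. The functions
\[
f(u)=(-1)^{|u|}K_{v\bar u},\qquad g(u)=g_\mu(o,u)
\]
satisfy $(\mu I-A_\T)f=0$ and $(\mu I-A_\T)g=\delta_o$. Green's formula on the ball of radius $s$ gives
\[
\ell_v^2=f(o)=\sum_{|u|=s}\ \sum_{u'\text{ child of }u}\big(g(u)f(u')-f(u)g(u')\big).
\]
The equation for $g$ and its positivity imply $g(u)\leq\mu g(u')$ and $\sum_{u'}g(u')\leq\mu g(u)$. Hence
\begin{equation}\label{eq:green}
\ell_v^2\leq\mu\sum_{|u|\in\{s,s+1\}}g_\mu(o,u)\,|K_{v\bar u}|.
\end{equation}

The vertices $u$ in this sum correspond to the non-backtracking walks in $G$ of length $s$ or $s+1$ that start at $v$. For such a walk $p$, write $v$ and $w$ for its ends, and write $g_x(p)$, $g_\mu(p)$ for the Green functions between the ends of a lift of $p$. These values do not change when $p$ is reversed. Summing \eqref{eq:green} over $v$ and using the Cauchy--Schwarz inequality, we get
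\begin{equation}\label{eq:XY}
m^2\leq\mu^2XY,\qquad X=\sum_p\frac{g_\mu(p)^2}{g_x(p)}\ell_v\ell_w,\qquad Y=\sum_pg_x(p)\Gamma_{vw}.
\end{equation}
By \eqref{eq:decay}, reversal of walks and $2\ell_v\ell_w\leq\ell_v^2+\ell_w^2$, we have $X\leq2C\theta^sm$.

To bound $Y$, let $L$ be odd and put
\[
F(y)=\sum_{t=0}^L\frac{y^t}{x^{t+1}}=\frac{1-(y/x)^{L+1}}{x-y}.
\]
For a walk $p$ of length $j\leq s+1$ we have $g_x(p)\geq x^{-j-1}$. On the other hand, the terms with $t>L$ in the series for $g_x(p)$ sum to at most $(r/x)^{L+1}/(x-r)$. So we can choose $L$, depending only on $s,r,x$, such that each $g_x(p)$ is at most twice the corresponding entry of $F(A_\T)$. Walks in $\T$ project bijectively to walks in $G$, and $\Gamma$ has nonnegative entries. Therefore $Y\leq2\tr(F(A_G)\Gamma)$.

Because $L+1$ is even, $F(y)\leq1/(x-\lambda)$ for every real $y\leq\lambda$. This applies to all eigenvalues of $G$ except the largest, which is at most $\Delta$. Using $0\preceq\Gamma\preceq I$, we find
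\[
Y\leq2\left(\frac m{x-\lambda}+F(\Delta)\right).
\]
Now \eqref{eq:XY} and the choice of $s$ give $m\leq\frac12\big(m+(x-\lambda)F(\Delta)\big)$, that is, $m\leq(x-\lambda)F(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $\mu=\mu(\lambda)$. By \eqref{eq:amgm} we have $\mu>\lambda$, so $m_\lambda(G)=m_{-\mu}(G)$ by \eqref{eq:galois}. Choose $x>\lambda$ with $27\mu^2>4(x+1)^3$, and an integer $R\geq2$ with $r:=\lambda R/(R-1)<x$.

Case 1: $\lambda_1(G[B_R(v)])>\lambda$ for some $v$. By Lemma \ref{lemma:disjoint}, deleting $B_{R+1}(v)$ leaves a graph all of whose eigenvalues are less than $\lambda$. Cauchy's interlacing theorem gives $m_\lambda(G)\leq|B_{R+1}(v)|\leq(\Delta+1)^{R+1}$.

Case 2: $\lambda_1(G[B_R(v)])\leq\lambda$ for all $v$. Let $\T$ be the universal cover. Closed walks at the centre of a ball of radius $R$ in $\T$ project injectively to closed walks in the corresponding ball of $G$. So every ball of radius $R$ in $\T$ has spectral radius at most $\lambda$.

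Root $\T$. For each $j\in\Z/R\Z$, form a forest by deleting the edges between depths $i$ and $i+1$ for all $i\equiv j\pmod R$. Each of its components lies in a ball of radius $R$, so the forest has norm at most $\lambda$. Every edge of $\T$ belongs to $R-1$ of these $R$ forests, and hence $\|A_\T\|\leq r$. Proposition \ref{pro:tree} and Lemma \ref{lemma:square} now bound $m_{-\mu}(G)$.
\end{proof}

\section{Regular graphs with prescribed stars}\label{sec:stars}

In this section and the next, $q\geq2$ is fixed and $D=q+1$.

\begin{defn}
Let $\cE$ be a finite set of labels with an involution $e\mapsto\bar e$. A star distribution is a probability distribution $\pi$ on $\cE^D$ that takes rational values, is invariant under permutations of the coordinates, and whose one-coordinate marginal $\pi_1$ satisfies
\[
\pi_1(e)=\pi_1(\bar e)>0\qquad(e\in\cE).
\]
Its transition matrix is the stochastic matrix $T(e,f)=\pi_2(\bar e,f)/\pi_1(e)$, where $\pi_2$ is the two-coordinate marginal.

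A realization of $\pi$ is a $D$-regular graph with labels on its directed edges such that opposite directed edges carry labels $e$ and $\bar e$, and such that, for some ordering of the edges at each vertex, the tuple of outgoing labels at a uniformly random vertex has distribution $\pi$.
\end{defn}

\begin{pro}\label{pro:realize}
Let $\pi$ be a star distribution and let $\nu_0>\sqrt q$. Suppose that $qT$ has at most $k$ real eigenvalues in $[\nu_0,\infty)$, counted with algebraic multiplicity. Then there is an $n_0$ such that, for every large multiple $n$ of $n_0$, there is a realization $G$ of order $n$ with
\[
\lambda_{k+1}(G)<\nu_0+q/\nu_0.
\]
\end{pro}

\begin{proof}
Step 1: the random graph. The complete graph $K_{D+1}$ defines a star distribution whose labels are its directed edges: choose a uniform vertex and list its outgoing edges in random order. For this distribution, $q$ times the transition matrix is the non-backtracking matrix of $K_{D+1}$. By the Ihara--Bass formula, which is \eqref{eq:det2} below, this matrix has the simple eigenvalue $q$, and its other eigenvalues have modulus at most $\sqrt q$.

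Replace $\pi$ by its product with this distribution. Transition matrices of products are tensor products, so the hypothesis on $qT$ is preserved. Now $e\neq\bar e$ for all labels. Moreover, any multigraph with the prescribed labels covers $K_{D+1}$, so it is simple.

Let $n_0$ be a common denominator of the values of $\pi$, and let $n$ be a large multiple of $n_0$. For each $\sigma\in\cE^D$ take $n\pi(\sigma)$ vertices, each with $D$ half-edges labelled by the entries of $\sigma$. The set $\cH_e$ of half-edges labelled $e$ has size $nD\pi_1(e)=|\cH_{\bar e}|$. For each pair $\{e,\bar e\}$, match $\cH_e$ with $\cH_{\bar e}$ uniformly at random, independently for different pairs. Every outcome is a realization.

Let $P$ be the symmetric permutation matrix of this matching, and let $S$ be the incidence matrix between half-edges and vertices. Then $S^TS=DI$, and the adjacency matrix is $A=S^TPS$.

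We also use a signed model. Fix half-edges $h_e\in\cH_e$, one for each label, at distinct vertices. Match $h_e$ with $h_{\bar e}$, and call the resulting edges prescribed. Match the other half-edges uniformly as before, and give each of these other edges an independent uniform sign. Let $P^*$ be the resulting signed matrix. Put
\[
\chi(x)=\E\det(xI-S^TPS),\qquad\chi^*(x)=\E\det(xI-S^TP^*S).
\]
The matrix $P$ is an involution with trace zero. From this and $\det(I-XY)=\det(I-YX)$, we obtain
\begin{align}
\det(zI-SS^T-P)&=(z^2-1)^{nD/2-n}\det\big((z^2-Dz-1)I-A\big),\label{eq:det1}\\
\det(I-uB)&=(1-u^2)^{nD/2-n}\det\big((1+qu^2)I-uA\big),\label{eq:det2}
\end{align}
where $B=P(SS^T-I)$ is the non-backtracking matrix. Both identities also hold with $P^*$ in place of $P$. We write $B^*=P^*(SS^T-I)$.

Apply Theorem \ref{thm:MSS} with $M=SS^T$. By \eqref{eq:det1}, the polynomial $\chi$ has only real roots $x_1\geq\cdots\geq x_n$. They lie in $[-D,D]$, since $\|A\|\leq D$. The map $z\mapsto z^2-Dz-1$ is an increasing bijection from $[D-1,D+1]$ to $[-D,D]$, and the other preimages of $[-D,D]$ lie in $[-1,1]$. So it sends the $n$ largest eigenvalues of $M+P$ to the eigenvalues of $A$, and the $n$ largest roots of $\psi_M$ to the roots of $\chi$, preserving order. Hence some outcome has $\lambda_{k+1}(G)\leq x_{k+1}$. It remains to prove that $x_{k+1}<\nu_0+q/\nu_0$.

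\medskip
Step 2: comparison of roots. We claim that $\chi^*$ has only real roots $x_1^*\geq\cdots\geq x_n^*$, and that
\begin{equation}\label{eq:compare}
|x_j^*|\leq2\sqrt q\quad\text{for all }j,\qquad\sum_{j=1}^n|x_j-x_j^*|\leq4D|\cE|.
\end{equation}

Let $U$ be the direct sum of the reflections of the spaces $\R^{\cH_e}$ that exchange $\delta_{h_e}$ with the positive constant unit vector. Both $UPU$ and $P^*$ exchange $\delta_{h_e}$ and $\delta_{h_{\bar e}}$. On the remaining coordinates of $\cH_e\cup\cH_{\bar e}$, both have the form $\left(\begin{smallmatrix}0&O\\O^T&0\end{smallmatrix}\right)$, where $O$ is a random orthogonal matrix of size $j=|\cH_e|-1$. For $P^*$, the matrix $O$ is a uniform signed permutation matrix. For $UPU$, it is the image of a uniform permutation of $j+1$ points under the standard representation. In both cases the minors of $O$ satisfy
\[
\E\big[\det O_{I,J}\det O_{I',J'}\big]=
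\begin{cases}\binom j{|I|}^{-1}&\text{if $I=I'$ and $J=J'$,}\\0&\text{otherwise.}\end{cases}
\]
For signed permutations this is immediate. For the standard representation it is Schur orthogonality, because the exterior powers of that representation are absolutely irreducible and pairwise non-isomorphic (see \cite{FH,HPS}).

Expand the determinant of a sum in terms of minors. As functions of one block $O$, the determinants below are then linear combinations of products of two minors of $O$. Different blocks are independent, so
\[
\E\det(zI-M-P^*)=\E\det(zI-M-UPU)=\psi_{UMU}(z).
\]
By Theorem \ref{thm:MSS} and \eqref{eq:det1}, the polynomial $\chi^*$ is real-rooted.

The prescribed edges form a matching, so every cycle contains a randomly signed edge. Averaging over the signs first, we therefore get the matching polynomial, as in Lemma \ref{lemma:matching}. Thus $\chi^*$ is an average of monic polynomials with all roots in $[-2\sqrt q,2\sqrt q]$, and it has no real root outside this interval.

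The rank of $UMU-M$ is at most $2|\cE|$. By the remark after Theorem \ref{thm:MSS}, the numbers of roots of $\chi$ and $\chi^*$ above any point differ by at most $2|\cE|$. Integrating over $[-D,D]$ completes the proof of \eqref{eq:compare}.

\medskip
Step 3: convergence of coefficients. By the Leibniz formula, $\det(I-uB)$ is a sum over families of closed non-backtracking walks that together use no directed edge twice. A walk of length $l$ contributes the factor $-u^l$, which in the signed model is multiplied by the sign of the walk.

Fix the total length of the family. The edges used form a subgraph of bounded size with minimum degree at least $2$. The expected number of subgraphs with $a$ vertices and $b$ edges is $O(n^{a-b})$. In the signed model, the expected number of those containing a prescribed edge is $O(n^{a-b-1})$. So, up to an error $O(1/n)$, only unions of vertex-disjoint cycles without prescribed edges contribute. A cycle of length $l$ and sign $\epsilon$ can be traversed in one direction or in both, so it contributes $u^{2l}-2\epsilon u^l$.

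There are $nDq\,\pi_2(\bar e,f)$ ordered pairs of distinct half-edges at a common vertex with labels $\bar e$ and $f$. Each of a bounded number of disjoint pairs from $\cH_e\times\cH_{\bar e}$ is matched with conditional probability $(1+o(1))/(nD\pi_1(e))$. Hence, in both models, the expected number of ordered tuples of disjoint cycles of lengths $l_1,\dots,l_i$ tends to $\prod_j\tr\big((qT)^{l_j}\big)/(2l_j)$. It follows that, coefficient by coefficient,
\begin{align*}
\E\det(I-uB)&\to\exp\sum_{l\geq1}\frac{\tr\big((qT)^l\big)}{2l}(u^{2l}-2u^l),\\
\E\det(I-uB^*)&\to\exp\sum_{l\geq1}\frac{\tr\big((qT)^l\big)}{2l}u^{2l}.
\end{align*}
By \eqref{eq:det2}, the quotient of the two left sides is
\[
f_n(u)=\frac{\chi(qu+1/u)}{\chi^*(qu+1/u)}.
\]
So the Taylor coefficients of $f_n$ at $0$ converge to those of $\det(I-uqT)$.

\medskip
Step 4: convergence of zeros. If $0<|u|<q^{-1/2}$, then $x=qu+1/u$ lies outside $[-2\sqrt q,2\sqrt q]$. By \eqref{eq:compare}, the function $f_n$ is holomorphic on the disc $|u|<q^{-1/2}$, and
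\[
|f_n(u)|\leq\prod_j\left(1+\frac{|x_j-x_j^*|}{|x-x_j^*|}\right)\leq\exp\frac{4D|\cE|}{\dist(x,[-2\sqrt q,2\sqrt q])}.
\]
This bound does not depend on $n$. By Montel's theorem and Step 3, $f_n\to\det(I-uqT)$ locally uniformly on the disc. The limit has at most $k$ zeros in a small neighbourhood of the segment $[0,1/\nu_0]$. By Hurwitz's theorem, $f_n$ has at most $k$ zeros on this segment when $n$ is large. Equivalently, $\chi$ has at most $k$ roots in $[\nu_0+q/\nu_0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}

Fix $m\geq1$ and an admissible $\lambda$ with $\mu(\lambda)<D$. We construct a star distribution whose labels record the values of eigenfunctions at the two ends of an edge.

The real embeddings of $\mathbb Q(\lambda)$ identify $\Z[\lambda]^m$ with a full lattice $\cL\subset\R^h$, where $h=m\deg\lambda$. Multiplication by $\lambda$ becomes a matrix $\Lambda=\mathrm{diag}(\beta_1,\dots,\beta_h)$ with $\Lambda\cL\subset\cL$. Each conjugate of $\lambda$ occurs $m$ times among the $\beta_j$. Put
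\[
\rho=\Lambda/D=\mathrm{diag}(\rho_1,\dots,\rho_h),\qquad
\omega(x,y)=\frac{\Lambda x-y}{q}=\rho x-\frac{y-\rho x}{q},
\]
and note that $|\rho_j|<1$. If an eigenfunction takes the value $x$ at a vertex and $y$ at one neighbour, then its mean on the other neighbours is $\omega(x,y)$.

The linear map $(x,y)\mapsto(y,\omega(y,x))$ has eigenvalues $t_1,\dots,t_{2h}$, which are the roots of the polynomials $qt^2-\beta_jt+1$. Since $|\beta_j|<q+1$, all of them have modulus less than $1$.

\begin{lemma}\label{lemma:region}
There are $\eta>0$ and a compact neighbourhood $\cU$ of $0$ in $\R^h\times\R^h$, invariant under $(x,y)\mapsto(y,x)$, such that $(x,z)\in\cU$ whenever $(x,y)\in\cU$ and $|z-\omega(x,y)|\leq\eta$.
\end{lemma}

\begin{proof}
By taking products, we may assume $h=1$. Our set will be symmetric about the origin, so by changing the sign of the second coordinate we may also assume $0\leq\rho<1$. Put $\epsilon=1-\rho$, choose $\delta$ with $\frac{3\epsilon}{1+\epsilon}<\delta<\min(3\epsilon,2)$, and let
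\[
\cU=\{(x,y):|x|\leq1,\ |y|\leq1,\ |x-y|\leq\delta\}.
\]
By symmetry, consider $0\leq x\leq1$. The slice of $\cU$ over $x$ is $[\rho x-b,\rho x+a]$, where
\[
a=\min(1-\rho x,\ \delta+\epsilon x)>0,\qquad b=\min(1+\rho x,\ \delta-\epsilon x)>0.
\]
The inequality $\delta-\epsilon x<2(1-\rho x)$ holds at $x=0$ and $x=1$, hence for all $x\in[0,1]$. Since also $b\leq\delta+\epsilon x$, we get $b<2a$. Next, $a\leq1<2(1+\rho x)$ and
\[
a\leq\epsilon(1-\rho x)+\rho(\delta+\epsilon x)=\epsilon+\rho\delta<2(\delta-\epsilon),
\]
so $a<2b$. For $y$ in the slice, we conclude that
\[
\omega(x,y)-\rho x\in[-a/q,b/q]\subset(-b,a).
\]
The functions $a$ and $b$ are continuous, so a uniform $\eta$ exists by compactness.
\end{proof}

Let $R$ be a large parameter. The constants $c,C>0$ and the implied constants below do not depend on $R$, and may change from line to line. Our set of labels is
\[
\cE_R=(\cL\times\cL)\cap R^{3/2}\,\cU,\qquad\overline{(x,y)}=(y,x).
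\]
A \emph{lattice star} is a tuple $\sigma=(x;y_1,\dots,y_D)\in\cL^{D+1}$ with $\sum_iy_i=\Lambda x$. We identify it with $((x,y_1),\dots,(x,y_D))$, and call it \emph{allowed} if all these pairs lie in $\cE_R$.

Let $|\cdot|$ be the Euclidean norm and let $\|z\|^2=\sum_jz_j^2/(1-\rho_j^2)$. Define
\[
Q(\sigma)=\frac{|x|^2}2+\frac q{2D}\sum_{i=1}^D\|y_i-\rho x\|^2,\qquad
Q(x,y)=\frac{|x|^2}2+\frac{\|y-\rho x\|^2}2.
\]
Then $Q(x,y)=Q(y,x)$. For every $i$, the vectors $y_l-\omega(x,y_i)$ with $l\neq i$ sum to zero, which gives
\begin{equation}\label{eq:Q}
Q(\sigma)=Q(x,y_i)+\frac q{2D}\sum_{l\neq i}\|y_l-\omega(x,y_i)\|^2.
\end{equation}
Put $w(\sigma)=\exp(-Q(\sigma)/R^2)$ if $\sigma$ is allowed, and $w(\sigma)=0$ otherwise. For $e\in\cE_R$, put $\gamma(e)=\exp(-Q(e)/R^2)$.

We compute the one-coordinate marginal $w_1$ of $w$. Fix $e=(x,y_1)\in\cE_R$ and let $\xi_l=y_l-\omega(x,y_1)$. Then $(\xi_2,\dots,\xi_D)$ runs over a translate of a fixed full lattice in the space $\{\sum_l\xi_l=0\}$, which has dimension $(q-1)h$. By Poisson summation, the Gaussian sum over this translate is $c_0R^{(q-1)h}(1+O(e^{-cR^2}))$, where $c_0$ and the error bound do not depend on the translate. By Lemma \ref{lemma:region}, a star that is not allowed has $|\xi_l|>\eta R^{3/2}$ for some $l$, and these terms contribute $O(e^{-cR})$. So, uniformly in $e\in\cE_R$,
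\begin{equation}\label{eq:marginal}
w_1(e)=c_0R^{(q-1)h}\gamma(e)\big(1+O(e^{-cR})\big).
\end{equation}
Thus $w_1(e)$ and $w_1(\bar e)$ are almost equal. The next lemma makes them exactly equal.

\begin{lemma}\label{lemma:balance}
For large $R$ there is a star distribution $\pi_R$ on $\cE_R^D$, supported on the allowed stars, such that $\pi_R(\sigma)=(1+o(1))\,w(\sigma)/\sum_{\sigma'}w(\sigma')$ uniformly in $\sigma$.
\end{lemma}

\begin{proof}
For $e\in\cL\times\cL$, let $[e]=\delta_e-\delta_{\bar e}$. For a finitely supported real function $u$ on the set of all lattice stars, let
\[
\partial u=\sum_\sigma u(\sigma)\sum_{i=1}^D[(x,y_i)].
\]
If $u$ is invariant under permutations of the $y_i$, then $\partial u=0$ means that $u_1(e)=u_1(\bar e)$ for all $e$. Since $\sum_{e\in\cE_R}\gamma(e)[e]=0$, equation \eqref{eq:marginal} gives
\begin{equation}\label{eq:defect}
\partial w=\sum_{e\in\cE_R}\epsilon_e[e],\qquad|\epsilon_e|\leq e^{-cR}\gamma(e).
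\end{equation}

We move this defect towards the origin. Given $(x,y)\in\cE_R$, choose $z_1,\dots,z_q\in\cL$ with sum $\Lambda y-x$, each at distance $O(1)$ from $\omega(y,x)$. By Lemma \ref{lemma:region}, the star $\sigma=(y;x,z_1,\dots,z_q)$ is allowed. We have
\[
[(x,y)]=\sum_{l=1}^q[(y,z_l)]-\partial\delta_\sigma,\qquad Q(y,z_l)\leq Q(\sigma)\leq Q(x,y)+O(1),
\]
where the inequalities follow from \eqref{eq:Q}. Apply the same rule to each $(y,z_l)$, and repeat. In a suitable norm, the map $(x,y)\mapsto(y,\omega(y,x))$ is a strict contraction. Hence, starting from any $e\in\cE_R$, after $O(\log R)$ rounds all labels lie in a finite set $\mathcal B=\overline{\mathcal B}$ that does not depend on $R$. The process involves $R^{O(1)}$ stars and labels. Each of its stars is allowed and has $Q(\sigma)\leq Q(e)+O(\log R)$, so that $w(\sigma)\geq\gamma(e)/2$.

Substitute these expressions into \eqref{eq:defect}. Since $|\cE_R|=R^{O(1)}$, we obtain
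\[
\partial w=\partial u'+b,\qquad|u'|\leq R^{O(1)}e^{-cR}w,\qquad|b|\leq R^{O(1)}e^{-cR},
\]
where $b$ is supported on $\mathcal B$. The function $b=\partial(w-u')$ belongs to the space of functions that are supported on $\mathcal B$ and lie in the image of $\partial$. This space is finite-dimensional and does not depend on $R$. Fix preimages of a basis. They involve finitely many stars, which for large $R$ are allowed and have weight at least $1/2$. Hence $b=\partial u''$ with $|u''|\leq o(1)\,w$.

Let $u$ be the average of $u'+u''$ over all permutations of the $y_i$. Then $w-u=(1+o(1))w$ is permutation invariant and satisfies $\partial(w-u)=0$. These two conditions form a homogeneous linear system with integer coefficients. So we may replace $w-u$ by an arbitrarily close rational solution with the same support, and then normalize.
\end{proof}

Let $T_R$ be the transition matrix of $\pi_R$. For $\mathbf a\in\Z_{\geq0}^{2h}$, write $t^{\mathbf a}=\prod_lt_l^{a_l}$.

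\begin{lemma}\label{lemma:spectrum}
Let $\mathcal K\subset\mathbb C\setminus\{0\}$ be compact. For large $R$, the number of eigenvalues of $T_R$ in $\mathcal K$, counted with algebraic multiplicity, is at most the number of $\mathbf a$ with $t^{\mathbf a}\in\mathcal K$.
\end{lemma}

\begin{proof}
The only nonzero entries of $T_R$ are of the form $p(x,y,z)=T_R((x,y),(y,z))$. Extend $p$ by zero to $\cL^3$, and put $\xi=z-\omega(y,x)$. To compute $p$, fix two neighbours in \eqref{eq:Q}, complete the square in the other $q-1$ neighbours, and sum over them as in the proof of \eqref{eq:marginal}. When $q=2$, this sum has one term. Together with Lemma \ref{lemma:balance}, this gives
\begin{equation}\label{eq:pbound}
p(x,y,z)\leq CR^{-h}\exp(-c|\xi|^2/R^2)
\end{equation}
for all $x,y,z$. For $x,y,z=O(R)$ it also gives
\begin{equation}\label{eq:plimit}
p(x,y,z)=(1+o(1))\,\mathrm{covol}(\cL)\,R^{-h}\varphi(\xi/R),
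\end{equation}
where $\varphi$ is a fixed nondegenerate Gaussian probability density on $\R^h$. The constant in \eqref{eq:plimit} is forced by $\sum_zp(x,y,z)=1$.

For fixed $k\geq4$, we have
\[
\tr T_R^k=\sum_{(x_i)\in\cL^{\Z/k\Z}}\ \prod_{i\in\Z/k\Z}p(x_{i-1},x_i,x_{i+1}).
\]
The linear map $(x_i)_i\mapsto(x_{i+1}-\omega(x_i,x_{i-1}))_i$ is circulant. The absolute value of its determinant is
\[
\prod_{j=1}^h\ \prod_{\zeta^k=1}\left|\zeta-\frac{\beta_j}q+\frac1{q\zeta}\right|=\prod_{l=1}^{2h}(1-t_l^k)>0.
\]
After scaling by $R$, the trace is a Riemann sum, which by \eqref{eq:pbound} is dominated by an integrable Gaussian. By \eqref{eq:plimit} and a linear change of variables,
\begin{equation}\label{eq:traces}
\lim_{R\to\infty}\tr T_R^k=\prod_{l=1}^{2h}\frac1{1-t_l^k}=\sum_{\mathbf a}(t^{\mathbf a})^k.
\end{equation}

Next we need a uniform bound. With respect to the marginal of $\pi_R$, the adjoint of $T_R$ has entries $T_R(\bar e,\bar f)$. Hence the squared Hilbert--Schmidt norm of $T_R^2$ is
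\[
\sum_{x_0,\dots,x_3\in\cL}p(x_0,x_1,x_2)\,p(x_1,x_2,x_3)\,p(x_3,x_2,x_1)\,p(x_2,x_1,x_0).
\]
Suppose that the vectors $\xi$ of all four factors vanish at some real $(x_0,\dots,x_3)$. Then $qx_2+x_0=\Lambda x_1=qx_0+x_2$, so $x_0=x_2=\rho x_1$. In the same way $x_1=x_3=\rho x_2$, and thus all $x_i$ are zero. So these four vectors are the components of an invertible linear map, and \eqref{eq:pbound} shows that the sum is $O(1)$. By Schur's inequality, the eigenvalues $\tau$ of $T_R$ satisfy $\sum_\tau|\tau|^4=O(1)$.

Let $W(z)=(1-z)\exp(z+z^2/2+z^3/3)$, so that $|W(z)|\leq\exp(C|z|^4)$. The entire functions $\prod_\tau W(z\tau)$ are locally bounded, uniformly in $R$. Near $0$, their logarithms are $-\sum_{k\geq4}z^k\tr T_R^k/k$. By \eqref{eq:traces} and Montel's theorem, they converge locally uniformly to $\prod_{\mathbf a}W(zt^{\mathbf a})$. The lemma follows from Hurwitz's theorem.
\end{proof}

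\begin{proof}[Proof of Theorem \ref{thm:regular}]
(a) Let $\nu=\nu_q(\lambda)$. By \eqref{eq:Phi1} we have $\mu(\lambda)<D$, so the construction above applies. The numbers $qt_l$ are the roots of the polynomials $s^2-\beta_js+q$. Since $|\beta_j|<\Phi_q(\lambda)$, equation \eqref{eq:Phi1} gives $|qt_l|<\sqrt{q\nu}$, that is, $|t_l|<\sqrt{\nu/q}$.

We list the $\mathbf a$ for which $qt^{\mathbf a}$ lies in the real interval $[\nu,\infty)$. The choice $\mathbf a=0$ gives $q$. A root of $s^2-\beta_js+q$ can lie in this interval only if $\beta_j\geq\lambda$. As $\lambda$ is admissible, the monomials of degree one therefore give the value $\nu$ exactly $m$ times, and nothing else. Every monomial of degree at least two satisfies $|qt^{\mathbf a}|<\nu$.

The monomials accumulate only at $0$. So there is $\nu_0\in(\sqrt q,\nu)$ such that $qt^{\mathbf a}\in[\nu_0,q]$ for exactly $m+1$ choices of $\mathbf a$. Fix a large $R$. By Lemma \ref{lemma:spectrum}, and because $T_R$ is stochastic, $qT_R$ has at most $m+1$ eigenvalues in $[\nu_0,\infty)$. Proposition \ref{pro:realize} gives realizations $G$ of $\pi_R$, of all the required orders, with
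\begin{equation}\label{eq:gap}
\lambda_{m+2}(G)<\nu_0+q/\nu_0<\lambda.
\end{equation}

The outgoing labels at a vertex $v$ have a common first entry $x(v)\in\cL$, and the directed edge from $v$ to $v'$ has label $(x(v),x(v'))$. By the definition of a lattice star,
\[
\sum_{v'\sim v}x(v')=\Lambda x(v)\qquad\text{for every vertex }v.
\]
Every label in $\cE_R$ occurs, so the vectors $x(v)$ span $\R^h$. Hence the $m$ coordinates of $x(\cdot)$ with $\beta_j=\lambda$ are linearly independent eigenfunctions for $\lambda$. Together with the eigenvalue $D>\lambda$, they account for all $m+1$ eigenvalues that \eqref{eq:gap} permits in $[\lambda,\infty)$. Thus $D$ is simple, $G$ is connected, and $\lambda_2(G)=\lambda$ has multiplicity exactly $m$.

(b) Let $G$ be connected and $D$-regular with $\lambda_2(G)=\lambda$. Then $\lambda$ is a totally real algebraic integer and $\lambda<D$. If $\lambda$ had a larger conjugate, that conjugate would be $\lambda_1(G)=D$, which is rational. So $\lambda$ is admissible, and we are left with the case $\mu:=\mu(\lambda)\geq\Phi_q(\lambda)$. By \eqref{eq:Phi1}, $-\mu$ is a conjugate of $\lambda$.

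We first exclude equality. If $\mu=\Phi_q(\lambda)$, then by \eqref{eq:Phi2} the number $\nu=(\mu^2-2q-\lambda)/(q-1)$ lies in the splitting field of $\lambda$, which is totally real. Apply an automorphism that sends $\lambda$ to $-\mu$, and let $\nu'$ and $\mu'\neq0$ be the images of $\nu$ and $\mu$. From $\nu'+q/\nu'=-\mu$ we get $\nu'<0$. Then $\mu'^2=q(\nu'+1)^2/\nu'\leq0$, which is impossible.

Hence $\nu_q(\mu)^2>q\nu_q(\lambda)$, and we can choose $x\in(\lambda,\mu)$ with
\[
\theta:=q\nu_q(x)/\nu_q(\mu)^2<1.
\]
The $D$-regular tree has norm $r=2\sqrt q$. For $y>r$, its Green function $g_y(o,w)$ is a constant multiple of $\nu_q(y)^{-\dist(o,w)}$. So \eqref{eq:decay} holds with this $\theta$, and Lemma \ref{lemma:square} bounds $m_{-\mu}(G)=m_\lambda(G)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:equi}

Throughout this section, $\lambda=\frac{1-\alpha}{2\alpha}$ and $J$ is the all-ones matrix. We pass between lines and graphs as in \cite{JTYZZ}.

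\begin{lemma}[{\cite[Theorem 2.1 and Lemma 3.1]{JTYZZ}}]\label{lemma:lines}
We have $N_\alpha(d)\geq N$ if and only if there is a graph $G$ of order $N$ such that $\lambda I-A_G+\frac12J$ is positive semidefinite of rank at most $d$. If such a graph exists, it can be chosen with maximum degree bounded in terms of $\alpha$.
\end{lemma}

\begin{lemma}\label{lemma:lower}
If $\lambda$ is admissible, and some integer $q\geq2$ satisfies $2\sqrt q<\lambda<q+1$ and $\mu(\lambda)<\Phi_q(\lambda)$, then $N_\alpha(d)-d\to\infty$.
\end{lemma}

\begin{proof}
Fix $m$, and let $n_0$ be as in Theorem \ref{thm:regular} (a). For large $d$, write $d+m=n+j$ with $n_0\mid n$ and $0\leq j<n_0$. Let $G$ consist of the graph of order $n$ given by that theorem, together with $j$ isolated vertices.

Consider $\lambda I-A_G+\frac12J$. It preserves the span of the indicator vectors of the two parts. On the orthogonal complement of this span it equals $\lambda I-A_G$, which there is positive semidefinite with nullity $m$. On the span, its quadratic form is
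\[
-(q+1-\lambda)na^2+\lambda jb^2+\tfrac12(na+jb)^2,
\]
where $a$ and $b$ are the values on the two parts. The coefficient of $a^2$ is positive for large $n$. If $j\geq1$, the determinant of the form is $\frac12\lambda jn^2+O(n)>0$. So the matrix is positive semidefinite of rank at most $d$, and Lemma \ref{lemma:lines} gives $N_\alpha(d)\geq d+m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The empty graph shows that $N_\alpha(d)\geq d$. Let $G$ be a graph of bounded degree and order $N=N_\alpha(d)$ given by Lemma \ref{lemma:lines}. Since $J$ has rank one,
\[
\lambda_2(G)\leq\lambda,\qquad N\leq d+1+m_\lambda(G).
\]
By \eqref{eq:amgm} we have $\mu>\lambda$. Any component of $G$ with eigenvalue $\lambda$ also has eigenvalue $-\mu$, so its largest eigenvalue exceeds $\lambda$. There is at most one such component, and its second largest eigenvalue is $\lambda$. Theorem \ref{thm:multi} gives $m_\lambda(G)=O_\alpha(1)$.

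(b) Put
\[
\nu^*=\frac{2\lambda-1}3,\qquad q^*=\nu^*(\lambda-\nu^*)=\frac{(2\lambda-1)(\lambda+1)}9,\qquad q=\lfloor q^*\rfloor.
\]
For $\lambda\geq5$ we have $\nu^*>\lambda/2$ and $\lambda<q^*<\lambda^2/4$. Hence $2\sqrt q<\lambda<q+1$. Let $\nu=\nu_q(\lambda)$, so that $q=\nu(\lambda-\nu)$ and $\delta:=\nu-\nu^*\geq0$. From
\[
1>q^*-q=\delta(\nu+\nu^*-\lambda)\geq\delta(\lambda-2)/3
\]
we get $\delta<3/(\lambda-2)\leq1$. By \eqref{eq:Phi2},
\[
\frac4{27}(\lambda+1)^3-\Phi_q(\lambda)^2=\delta^2(\lambda+1+\delta)<\frac{9(\lambda+2)}{(\lambda-2)^2}\leq\frac{35}\lambda.
\]
The hypothesis therefore implies $\mu<\Phi_q(\lambda)$, and Lemma \ref{lemma:lower} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
Here $\lambda=(\sqrt k-1)/2$ has minimal polynomial $x^2+x-(k-1)/4$. If $k\not\equiv1\pmod4$, then $\lambda$ is not an algebraic integer, and $N_\alpha(d)\leq d+1$ by Lemma \ref{lemma:lines}. Otherwise $\lambda$ is admissible, $\mu=\lambda+1$ and $\kappa(\lambda)=\infty$. The hypothesis of Theorem \ref{thm:main} (a) reads $\lambda+1<27/4$, that is, $k\leq156$.

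Let $k\geq157$, so that $\lambda>5.76$. If $\lambda\geq6.5$, then
\[
\frac4{27}(\lambda+1)^3-(\lambda+1)^2\geq6.25>\frac{35}\lambda,
\]
and Theorem \ref{thm:main} (b) applies. If $5.76<\lambda<6.5$, we take $q=8$. By \eqref{eq:Phi2},
\[
\Phi_8(\lambda)^2-(\lambda+1)^2=16+\lambda+7\nu_8(\lambda)-(\lambda+1)^2,
\]
which is a concave function of $\lambda$. It is positive at both ends of the interval, because $\nu_8(5.76)>3.42$ and $\nu_8(6.5)>4.85$. Hence $\mu<\Phi_8(\lambda)$, and Lemma \ref{lemma:lower} applies.
\end{proof}

\end{document}
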